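# A Short Proof of the Satisfiability Threshold for Non-Uniform Random 2-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random formulas are a standard tool for studying the typical behavior of propositional satisfiability. In non-uniform random 2-SAT, the variables of each clause are drawn with arbitrary probabilities $p_1\ge\dots\ge p_n>0$. Friedrich and Rothenberger proved that this model has a sharp threshold at $1/\sum_i p_i^2$ clauses if $p_1^2\in o(\sum_i p_i^2)$. In all other cases they showed that the threshold is coarse and determined its order.

We give a short proof of their theorem in full. Their main step is a second moment analysis of long snakes. We replace it by a depth-first search, which needs only the mean and variance of one sum of independent random variables. The whole dichotomy follows from three explicit inequalities that hold for every $n$ and every distribution.

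## 1 Introduction

Propositional satisfiability (SAT) is NP-complete, yet solvers routinely decide very large formulas that arise in applications. Random formulas offer one way to study this gap. The first question about any random model is how many clauses it takes to make a formula unsatisfiable.

### 1.1 Uniform Random SAT and Its Threshold

In uniform random $k$-SAT, each of $m$ clauses is drawn uniformly from the $k$-clauses over $n$ variables. For $k=2$, Chvátal and Reed [9] and Goerdt [14] showed that the threshold is sharp and lies at $m=n$. Bollobás et al. [6] found the width of the transition, and Ravelomanana [19] recently determined the limiting probability inside it. Ding, Sly, and Sun [11] located the threshold for large $k$, and Carenini [8] recently proved that it exists for every $k\ge3$.

### 1.2 Non-Uniform Random SAT

In industrial formulas, some variables occur far more often than others. Ansótegui, Bonet, and Levy [3] therefore proposed drawing variables from power-law and geometric distributions. Thresholds for 2-SAT have been studied with prescribed degrees [10, 18], with scale-free distributions [4], with sign-dependent clause probabilities [17], and with clause probabilities given by a fixed kernel [15].

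Friedrich and Rothenberger [13] allowed an arbitrary distribution for each $n$ and classified the threshold completely. Their proof extends the method of Chvátal and Reed. To show unsatisfiability in the sharp case, they count certain long unsatisfiable sub-formulas, called snakes. Bounding the variance of this count requires classifying pairs of snakes by their shared clauses, by the components these form, and by the positions of their central variables. Two further arguments cover the coarse case.

### 1.3 Our Results

We reprove the main theorem of [13]. The first two items below are its Theorem 1.1. The third contains the additional assertions of its Theorem 7.1. We write

$$\sigma=\sum_{i=1}^n p_i^2,\qquad \tau=\sum_{i=2}^n p_i^2,$$

and let $q_{\max}$ be the largest probability of a single clause. Formal definitions are in Section 2.

**Theorem 1.1** (Friedrich and Rothenberger). *Consider non-uniform random 2-SAT with any ensemble of distributions $p_1\ge\dots\ge p_n>0$.*

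1. *If $p_1^2\in o(\sigma)$, there is a sharp satisfiability threshold at $m^\star=1/\sigma$.*
2. *Otherwise, there is a coarse satisfiability threshold at*
$$m^\star\in\Theta\left(\frac{1-\sigma}{\tau+p_1\sqrt\tau}\right).$$
3. *If $p_1^2\in\Theta(\sigma)$, then $m^\star\in\Theta\big((1-\sigma)/(p_1\sqrt\tau)\big)$, and the probability of satisfiability is bounded away from zero and one on an interval of length $\Theta(m^\star)$ of values $m\in\Theta(m^\star)$. If also $p_2^2\in\Theta(\tau)$, then $m^\star\in\Theta(1/q_{\max})$.*

Our proof uses no lemma from [13]. Besides elementary probability, it uses only the standard digraph criterion for 2-SAT and the median of the Poisson distribution.

### 1.4 Techniques

All our bounds depend on two numbers only:

$$\delta=\frac{p_1^2}{\sigma}\qquad\text{and}\qquad\lambda=\frac mM,\quad\text{where } M=\frac{1-\sigma}{\sqrt{\sigma\tau}}.$$

We prove three inequalities.

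| Range | Bound | Source |
|---|---|---|
| $(1+\delta)\lambda<1$ | $\Pr[\text{unsat}]\le 8\delta\lambda/(1-(1+\delta)\lambda)^3$ | Lemma 3.3 |
| $m\ge4$ | $\Pr[\text{unsat}]\ge\big(1+14/(\lambda\sqrt\delta)\big)^{-4}$ | Lemma 4.1 |
| $\lambda\ge1+2\varepsilon$, $0<\varepsilon\le1$ | $\Pr[\text{sat}]\le2^{15}\delta/\varepsilon^5$ | Lemma 4.3 |

The first comes from the bicycle count of Chvátal and Reed, which is also used in [13]. We rescale the variable probabilities so that one count serves both the sharp and the coarse case.

The second uses the two four-clause obstructions identified in [13]. We treat them together by placing their four clauses in four separate blocks of the formula.

The third is the main step. We find a single chain of implications of large total weight. Two additional random clauses then force its middle literal to be both true and false. Finding long paths by depth-first search follows Krivelevich and Sudakov [16], and adding a second round of random edges is the classical sprinkling method (see [1]). Our search adapts to literals the last-in-first-out queue of Broutin, Duquesne, and Wang [7], whose load process goes back to Aldous and Limic [2]. We prove the property of it that we need.

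Branching arguments have been applied to 2-SAT before, for example in [17, 21]. We are not aware of an earlier use of this queue for satisfiability.

## 2 Preliminaries

### 2.1 Formulas and Implications

The variables are $X_1,\dots,X_n$ with $n\ge2$. A *clause* is an unordered disjunction of two literals on different variables. For a vector $x\in\mathbb R^n$ and a literal $\ell\in\{X_i,\overline{X_i}\}$, we write $x(\ell)=x_i$.

The *implication digraph* of a formula has the literals as vertices. It has an arc $u\to v$ whenever $\bar u\vee v$ is a clause of the formula. A formula is unsatisfiable if and only if some strongly connected component of this digraph contains a literal and its negation [5]. A *chain* is a directed path $\ell_1\to\dots\to\ell_k$ whose literals lie on distinct variables.

### 2.2 The Model

**Definition 2.1** (non-uniform random 2-SAT). An *ensemble* specifies, for each $n$, a probability distribution $p_1\ge\dots\ge p_n>0$ on the variables. The formula $\Phi_m$ consists of $m$ independent clauses. For each clause, two variables are drawn independently from $p$, and the draw is repeated until they differ. Each is then negated independently with probability $1/2$.

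With $C=1/(1-\sigma)$, the clause $u\vee v$ is thus drawn with probability

$$q(u\vee v)=\tfrac C2\,p(u)\,p(v).$$

Let $s(m)$ be the probability that $\Phi_m$ is satisfiable. It is non-increasing in $m$, since adding clauses preserves unsatisfiability. Also $s(m)\ge(3/4)^m$, since a fixed assignment satisfies each clause independently with probability $3/4$.

We keep the parameters $\delta$, $M$, and $\lambda=Cm\sqrt{\sigma\tau}$ from Section 1.4. Note that $\tau=(1-\delta)\sigma$. From $\sigma\le p_1$ we get $\sigma\le\delta$ and $1-\sigma\ge1-p_1\ge\sqrt\tau\ge\sqrt{\sigma\tau}$. Hence

$$M\ge1,\qquad\text{and}\qquad M\sigma=\frac{1-\sigma}{\sqrt{1-\delta}}\to1\ \text{ if }\delta\to0.\tag{2.1}$$

Moreover, $\tau+p_1\sqrt\tau=\sqrt{\sigma\tau}\,(\sqrt{1-\delta}+\sqrt\delta)$, so

$$\frac M{\sqrt2}\le\frac{1-\sigma}{\tau+p_1\sqrt\tau}\le M.\tag{2.2}$$

### 2.3 Thresholds

All quantities are functions of $n$, and limits are taken as $n\to\infty$.

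**Definition 2.2** (threshold and sharpness). A function $m^\star$ is an *asymptotic threshold* if $s(m)\to1$ for all $m\in o(m^\star)$ and $s(m)\to0$ for all $m\in\omega(m^\star)$. It is *sharp* if, for every constant $\varepsilon>0$, we have $s(m)\to1$ whenever $m\le(1-\varepsilon)m^\star$ and $s(m)\to0$ whenever $m\ge(1+\varepsilon)m^\star$. The threshold is *coarse* if an asymptotic threshold exists but none is sharp.

## 3 Bicycles and a Lower Bound

In this section we bound the probability of unsatisfiability from above, by counting the following sub-formulas from [9].

**Definition 3.1** (bicycle). A *bicycle* of length $t$ consists of $t+1$ pairwise different clauses

$$u\vee\ell_1,\quad\bar\ell_1\vee\ell_2,\quad\dots,\quad\bar\ell_{t-1}\vee\ell_t,\quad\bar\ell_t\vee v,$$

where $\ell_1,\dots,\ell_t$ lie on distinct variables and $u,v$ are literals on these variables.

The next lemma is due to Chvátal and Reed. We include a proof because the count needs the clauses to be different. Passing to a shortest path from a literal to its negation is a standard device (see, e.g., [12]).

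**Lemma 3.2.** *Every unsatisfiable formula contains a bicycle.*

*Proof.* Let $K$ be a strongly connected component that contains a literal and its negation. Among all paths in $K$ from a literal to its negation, take a shortest one, $\ell_0\to\ell_1\to\dots\to\ell_k=\bar\ell_0$. By minimality, $\ell_1,\dots,\ell_k$ is a chain. Extend it forwards within $K$ for as long as possible, to a chain $\ell_1,\dots,\ell_t$.

The literal $\ell_t$ has an out-neighbor $v$ in $K$. By maximality, $v$ lies on a variable of the chain. The arc $\ell_0\to\ell_1$ gives the clause $u\vee\ell_1$ with $u=\ell_k$. So the formula contains all the clauses of Definition 3.1.

They are pairwise different. Of the literals $\bar\ell_1,\dots,\bar\ell_t$, the first clause contains none, the clause $\bar\ell_i\vee\ell_{i+1}$ contains only $\bar\ell_i$, and the last clause contains $\bar\ell_t$. ∎

A direct count with the weights $p_i$ is wasteful when $p_1$ is large. However, no clause contains $X_1$ twice. We may therefore scale $p_1$ down and all other weights up by the same factor without decreasing the weight of any clause.

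**Lemma 3.3.** *If $\rho=(1+\delta)\lambda<1$, then*

$$1-s(m)\le\frac{8\delta\lambda}{(1-\rho)^3}.$$

*Proof.* Put $x_1=p_1\sqrt{\lambda/\sigma}$, and $x_j=p_j\sqrt{\lambda/\tau}$ for $j\ge2$. Since $\tau\le\sigma$, for $i\ne j$ we have $x_ix_j\ge\lambda p_ip_j/\sqrt{\sigma\tau}=Cm\,p_ip_j$. Thus every clause satisfies

$$m\,q(u\vee v)\le\tfrac12\,x(u)\,x(v).$$

Furthermore,

$$\sum_i x_i^2=\rho\qquad\text{and}\qquad\max_i x_i^2\le2\delta\lambda.$$

The last bound holds because $x_1^2=\delta\lambda$, and $p_j^2\sigma=p_j^2p_1^2+p_j^2\tau\le2p_1^2\tau$ for $j\ge2$.

The clauses of a given bicycle must occupy different positions in $\Phi_m$. They therefore all appear with probability at most

$$\prod_{c}m\,q(c)\le2^{-(t+1)}\,x(u)\,x(v)\prod_{i=1}^t x(\ell_i)^2\le2^{-t}\,\delta\lambda\prod_{i=1}^t x(\ell_i)^2.$$

There are at most $4t^2$ choices of $(u,v)$. Summing $\prod_i x(\ell_i)^2$ over all sequences of $t$ literals gives $(2\rho)^t$. By Lemma 3.2,

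$$1-s(m)\le4\delta\lambda\sum_{t\ge1}t^2\rho^t=4\delta\lambda\,\frac{\rho(1+\rho)}{(1-\rho)^3}\le\frac{8\delta\lambda}{(1-\rho)^3}.\qquad∎$$

## 4 Forced Literals and Upper Bounds

We now show unsatisfiability by finding a literal that is forced to be both true and false. If $\delta$ is large, this literal is $X_1$. If $\delta$ is small, it is the middle of a long chain.

### 4.1 The Coarse Case: Four Clauses

The clauses $X_1\vee X_j$ and $X_1\vee\overline{X_j}$ together force $X_1$ to be true. A similar pair, on the same or another variable, forces it to be false.

**Lemma 4.1.** *If $m\ge4$, then*

$$1-s(m)\ge\left(1+\frac{14}{\lambda\sqrt\delta}\right)^{-4}.$$

*Proof.* Take four disjoint blocks of $k=\lfloor m/4\rfloor\ge m/7$ clauses of $\Phi_m$. For $j\ge2$, let $U_j$ count the copies of $X_1\vee X_j$ in the first block, and let $V_j$ count the copies of $X_1\vee\overline{X_j}$ in the second. The vectors $(U_j)$ and $(V_j)$ are independent and identically distributed. With $y_j=kCp_1p_j/2$ we have

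$$\mathbb E[U_j]=y_j,\qquad\mathbb E[U_iU_j]\le y_iy_j+\mathbf 1_{i=j}\,y_j.$$

Let $Z=\sum_jU_jV_j$ and

$$z=\Big(\sum_jy_j^2\Big)^{1/2}=\frac{k\sqrt\delta}{2M}\ge\frac{\lambda\sqrt\delta}{14}.$$

Then $\mathbb E[Z]=z^2$ and

$$\mathbb E[Z^2]=\sum_{i,j}\mathbb E[U_iU_j]^2\le z^4+2\sum_jy_j^3+z^2\le z^2(z+1)^2.$$

So $\Pr[Z>0]\ge\mathbb E[Z]^2/\mathbb E[Z^2]\ge(1+1/z)^{-2}$. If $Z>0$, the first two blocks force $X_1$ to be true. By symmetry, the other two blocks independently force $X_1$ to be false with at least the same probability. ∎

### 4.2 The Sharp Case: A Heavy Chain

Let $a_i=p_i/\sqrt\sigma$, so that

$$\sum_ia_i^2=1\qquad\text{and}\qquad\max_ia_i=\sqrt\delta.$$

The *weight* of a literal $\ell$ is $a(\ell)$. The weight of a chain is the sum of the weights of its literals, and the empty chain has weight $0$.

For $\nu>0$, let $\Psi(\nu)$ be the formula that contains each clause $u\vee v$ independently with probability $1-e^{-\nu a(u)a(v)/2}$. The union of independent formulas $\Psi(\nu)$ and $\Psi(\nu')$ is distributed as $\Psi(\nu+\nu')$.

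We find a heavy chain by a depth-first search in continuous time, modeled on the queue of [7]. The search spends time $a(u)$ on each literal $u$, so it discards weight at rate at most one. Initially it discovers weight at rate $\nu$. The difference stays on the stack, and the stack is a chain.

**Lemma 4.2.** *Let $\nu,t>0$. One can construct $\Psi(\nu)$ together with mutually independent exponential random variables $T_1,\dots,T_n$, of rates $\nu a_1,\dots,\nu a_n$, such that $\Psi(\nu)$ contains a chain of weight at least*

$$\sum_{i:\,T_i\le t}a_i\;-\;t.$$

*Proof.* Give every possible clause and every literal a *clock*. A clock starts at reading $0$ and rings when its reading reaches its *alarm value*. The alarm values are independent exponentials of rate $1$. Put $u\vee v$ into $\Psi(\nu)$ if and only if its alarm value is at most $\nu a(u)a(v)/2$. This gives $\Psi(\nu)$ the right distribution.

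We maintain a stack of literals, initially empty. A variable and its two literals are *fresh* until one of these literals is pushed. The search follows two rules.

- For each fresh literal $v$, one clock runs at speed $\nu a(v)/2$. It is the clock of the clause $\bar u\vee v$ if $u$ is on top of the stack, and the clock of $v$ if the stack is empty. When it rings, $v$ is pushed. All other clocks are paused.
- A literal $u$ is popped once it has spent a total time of $a(u)$ on top.

Let $T_i$ be the time at which $X_i$ stops being fresh. We check three claims.

*The stack is always a chain of $\Psi(\nu)$.* Only fresh literals are pushed, so the variables on the stack are distinct. Suppose $v$ is pushed onto $u$. The clock of $\bar u\vee v$ can run only while $u$ or $\bar v$ is on top. The literal $\bar v$ has never been on the stack, since it was fresh until now. Hence this clock has run for time at most $a(u)$, at speed $\nu a(v)/2$. It has rung, so its alarm value is at most $\nu a(u)a(v)/2$. Thus $\bar u\vee v$ belongs to $\Psi(\nu)$.

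*The stack at time $t$ has the claimed weight.* The literals pushed by time $t$ have total weight $\sum_{i:T_i\le t}a_i$. Each popped literal $u$ has been on top for time $a(u)$, and only one literal is on top at a time. So the popped literals have total weight at most $t$.

*The $T_i$ have the claimed distribution.* Condition on the search up to and including some push, or up to time $0$. Let $F$ be the set of indices of the fresh variables. By memorylessness, the clocks that have not rung have independent remaining alarm values, each exponential of rate $1$.

Until the next push, the stack changes only by pops, at times that are already determined. During this period each fresh literal $v$ runs a predetermined succession of clocks, always at speed $\nu a(v)/2$. None of these clocks has rung, and different literals use different clocks. The fresh literals therefore compete with independent exponential waiting times of rates $\nu a(v)/2$.

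Each variable has two literals. So the next push comes after an exponential time of rate $\nu\sum_{i\in F}a_i$. Independently of that time, it removes $i\in F$ with probability proportional to $a_i$. These transition rules depend only on $F$, and they are exactly the rules by which independent exponentials of rates $\nu a_i$ expire. ∎

It remains to apply Chebyshev's inequality and add two clauses.

**Lemma 4.3.** *If $0<\varepsilon\le1$ and $\lambda\ge1+2\varepsilon$, then $s(m)\le2^{15}\,\delta/\varepsilon^5$.*

*Proof.* We first pass to independent clauses. Let $N$ be an independent Poisson variable with mean $m$. For a positive integer $m$ we have $\Pr[N\le m]\ge1/2$ [20]. By monotonicity, $\Phi_N$ is therefore satisfiable with probability at least $s(m)/2$.

The multiplicities of the clauses $c$ in $\Phi_N$ are independent Poisson variables with means $mq(c)$. Ignoring repetitions, $\Phi_N$ is thus distributed as $\Psi(Cm\sigma)$. Since $Cm\sigma\ge\lambda\ge1+2\varepsilon$, we obtain

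$$s(m)\le2\Pr[\Psi_1\cup\Psi_2\text{ is satisfiable}],\tag{4.1}$$

where $\Psi_1=\Psi(1+\varepsilon)$ and $\Psi_2=\Psi(\varepsilon)$ are independent.

*Finding the chain.* Apply Lemma 4.2 to $\Psi_1$, with $\nu=1+\varepsilon$ and $t=\varepsilon/(4\sqrt\delta)$. Put

$$Y=\sum_{i:\,T_i\le t}a_i\qquad\text{and}\qquad W=\frac{\varepsilon t}4=\frac{\varepsilon^2}{16\sqrt\delta}.$$

We have $\nu a_it\le\varepsilon/2$ for all $i$. Since $x(1-x/2)\le1-e^{-x}\le x$ for $x\ge0$,

$$(1-\varepsilon/4)\,\nu a_it\le\Pr[T_i\le t]\le\varepsilon/2.$$

Using $\sum_ia_i^2=1$ and the independence of the $T_i$, we get

$$\mathbb E[Y]\ge(1-\varepsilon/4)(1+\varepsilon)\,t\ge t+2W,\qquad\operatorname{Var}[Y]\le\varepsilon/2.$$

By Chebyshev's inequality, $\Psi_1$ contains a chain of weight at least $W$, except with probability at most $\varepsilon/(2W^2)$.

*Closing the chain.* Condition on $\Psi_1$ and fix such a chain $\ell_1\to\dots\to\ell_k$. Let $h$ be the first index for which $\ell_1,\dots,\ell_h$ has weight at least $W/2$. Then $\ell_h,\dots,\ell_k$ also has weight at least $W/2$. Together with the chain,

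- any clause $\ell_i\vee\ell_j$ with $i<j\le h$ forces $\ell_h$ to be true;
- any clause $\bar\ell_i\vee\bar\ell_j$ with $h\le i<j$ forces $\ell_h$ to be false.

For each kind, the sum of $a(\ell_i)a(\ell_j)$ over the permitted pairs is at least $\frac12(W^2/4-1)$, because $\sum_ia(\ell_i)^2\le1$. So the probability that $\Psi_2$ misses one of the two kinds is at most

$$2\exp\left(-\frac\varepsilon4\Big(\frac{W^2}4-1\Big)\right)\le3e^{-\varepsilon W^2/16}\le\frac{48}{\varepsilon W^2}.$$

If both kinds occur, then $\Psi_1\cup\Psi_2$ is unsatisfiable. By (4.1),

$$s(m)\le\frac{\varepsilon}{W^2}+\frac{96}{\varepsilon W^2}\le\frac{97\cdot256\,\delta}{\varepsilon^5}\le\frac{2^{15}\delta}{\varepsilon^5}.\qquad∎$$

## 5 Combining the Bounds

We first record an interval on which the probability of satisfiability cannot approach zero or one unless $\delta$ is small. Let $m_0=\max\{4,M/64\}$. Since $M\ge1$, we have $m_0\in\Theta(M)$.

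**Corollary 5.1.** *Every integer $m\in[m_0,2m_0]$ satisfies*

$$\tfrac1{10}\le s(m)\le1-10^{-12}\delta^2.$$

*Proof.* We have $m\ge4$ and $\lambda\ge1/64$. Lemma 4.1 gives

$$1-s(m)\ge(1+896/\sqrt\delta)^{-4}\ge\delta^2/897^4\ge10^{-12}\delta^2.$$

If $m_0=4$, then $s(m)\ge(3/4)^8>1/10$. Otherwise $\lambda\le1/32$, and Lemma 3.3 gives $1-s(m)\le\frac14(16/15)^3<1/2$. ∎

*Proof of Theorem 1.1.*

**$M$ is an asymptotic threshold for every ensemble.** If $\lambda\to0$, then $s(m)\to1$ by Lemma 3.3. If $\lambda\ge4$, then $m\ge4$ by (2.1). Apply Lemma 4.3 with $\varepsilon=1$ when $\delta\le1/\lambda$, and Lemma 4.1 when $\delta>1/\lambda$. This gives

$$s(m)\le\max\left\{\frac{2^{15}}\lambda,\ 1-\Big(1+\frac{14}{\sqrt\lambda}\Big)^{-4}\right\},$$

which tends to $0$ as $\lambda\to\infty$. By (2.2), $M$ has the order stated in item 2.

**Item 1.** Suppose $\delta\to0$, so that $M\sigma\to1$ by (2.1). Fix $\varepsilon\in(0,1)$.

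If $m\le(1-\varepsilon)/\sigma$, then $(1+\delta)\lambda\le1-\varepsilon/2$ for large $n$. Lemma 3.3 gives $1-s(m)\le64\delta/\varepsilon^3\to0$.

If $m\ge(1+\varepsilon)/\sigma$, then $\lambda\ge1+\varepsilon/2$ for large $n$. Lemma 4.3, applied with $\varepsilon/4$, gives $s(m)\to0$.

**Item 2.** Suppose $\delta\not\to0$. Then there is a constant $\delta_0>0$ such that $\delta\ge\delta_0$ for infinitely many $n$. If some function $g$ were a sharp threshold, we would have

$$s(\lfloor5g/6\rfloor)\to1\qquad\text{and}\qquad s(\lceil7g/6\rceil)\to0.\tag{5.1}$$

Take any $n$ with $\delta\ge\delta_0$. We use $m_0\ge4$, monotonicity, and Corollary 5.1.

- If $g\ge\frac32m_0$, then $\frac56g\ge\frac54m_0\ge\lceil m_0\rceil$. Hence $s(\lfloor5g/6\rfloor)\le1-10^{-12}\delta_0^2$.
- If $g<\frac32m_0$, then $\frac76g<\frac74m_0\le\lfloor2m_0\rfloor$. Hence $s(\lceil7g/6\rceil)\ge1/10$.

One of these holds for infinitely many $n$, which contradicts (5.1). So the threshold is coarse.

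**Item 3.** Suppose $\delta\in\Theta(1)$. Then $(1-\sigma)/(p_1\sqrt\tau)=M/\sqrt\delta\in\Theta(M)$, and Corollary 5.1 provides the interval. If also $p_2^2\in\Theta(\tau)$, then $q_{\max}=Cp_1p_2/2\in\Theta(1/M)$. ∎

## 6 Examples

Applying the theorem only requires estimating $\delta$ and $\sigma$. We illustrate this with two of the examples from [13].

### 6.1 Uniform Random 2-SAT

Here $\sigma=\delta=1/n$. We obtain the sharp threshold at $m=n$ of [9, 14].

### 6.2 Power-Law Random 2-SAT

Let $p_i$ be proportional to $i^{-\gamma}$, where $\gamma=1/(\beta-1)$ and $\beta>2$. Then

$$\delta=\Big(\sum_{i\le n}i^{-2\gamma}\Big)^{-1},\qquad\sigma\sim(1-\gamma)^2\,n^{2\gamma-2}\sum_{i\le n}i^{-2\gamma}.$$

So $\delta\to0$ exactly when $\beta\ge3$. The threshold is

- sharp at $\frac{(\beta-1)(\beta-3)}{(\beta-2)^2}\,n$ for $\beta>3$;
- sharp at $4n/\ln n$ for $\beta=3$;
- coarse and of order $n^{2(\beta-2)/(\beta-1)}$ for $\beta<3$.

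## 7 Discussion and Open Questions

The proof attributes the dichotomy to two ways of forcing a literal. When $X_1$ carries a constant share of $\sigma$, four clauses around it already cause a contradiction with constant probability. When no variable does, a contradiction appears once the search discovers weight faster than it discards it.

Since the bounds are explicit, they also control the width of the transition. If $\delta\to0$, Lemmas 3.3 and 4.3 confine it to $m=(1\pm O(\delta^{1/5}))M$. In the uniform model the true relative width is $n^{-1/3}=\delta^{1/3}$ [6]. It would be interesting to know whether $O(\delta^{1/3})$ holds for all ensembles, and whether an equally short argument can show it.
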